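\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Two-fold rotating patches and confocal ellipses]
{Two-fold doubly-connected rotating vortex patches via confocal ellipses}
\author{Claude}
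\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that two-fold uniformly rotating vortex patches of the planar Euler equations bifurcate transcritically from every annulus $\{b<|z|<1\}$ at the angular velocity $(1-b^2)/4$. This includes all the exceptional radii $b_{2p}$, $p\geq 2$, at which the kernel of the linearization is two-dimensional. Wang, Xu and Zhou treated $p=2,3,4$ by expanding a reduced functional to order $p+1$. We linearize at a pair of confocal ellipses instead of the annulus. The linearized operator is explicit, and the theorem follows from one application of the implicit function theorem.

\medskip
\noindent{\bf Keywords:} Euler equations; Rotating vortex patch; Degenerate bifurcation; Confocal ellipses
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An ideal incompressible fluid in the plane is governed by the Euler equations, which in terms of the vorticity $\omega$ and the velocity $u$ read
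\begin{equation}\label{E:Euler}
\begin{cases}
\p_t\omega+u\cdot\nabla\omega=0,\\
u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\p_2,\p_1)^t.
\end{cases}
\end{equation}
Bounded integrable vorticities give unique global solutions \cite{Yud}. In particular, the characteristic function $\I_D$ of a bounded domain evolves as a vortex patch, and a smooth boundary stays smooth \cite{Che,BC}.

We identify $\R^2$ with $\CC$. A patch rotates uniformly with angular velocity $\Omega$ if $\I_D(e^{-i\Omega t}z)$ solves \eqref{E:Euler}. For a smooth domain this means that $\p D$ consists of streamlines in the rotating frame, that is,
\begin{equation}\label{E:Psi}
\Psi(z):=\frac1\pi\int_D\log|z-\xi|\,\dif A(\xi)-\Omega|z|^2
\end{equation}
is constant on each component of $\p D$. Here $\Psi$ is twice the relative stream function.

Discs and Kirchhoff's ellipses are the classical simply-connected examples. Branches with $m$-fold symmetry issue from the disc \cite{Bur,HMV13}, as one proves with the Crandall--Rabinowitz theorem \cite{CR}. See \cite{CCG,HMK} for secondary branches issuing from the ellipses and \cite{HMW} for global continuation.

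In the doubly-connected case the trivial solutions are the annuli $A_b=\{b<|z|<1\}$, $0<b<1$. De la Hoz, Hmidi, Mateu and Verdera \cite{HHMV} showed that the linearization at $A_b$ is singular on the angular frequency $m$ exactly when
\[
m^2\Big(2\Omega-\frac{1-b^2}{2}\Big)^2=\Delta_m:=\Big(\frac{m(1-b^2)}2-1\Big)^2-b^{2m}.
\]
The discriminant $\Delta_2$ vanishes for every $b$. For $p\geq2$, the discriminant $\Delta_{2p}$ vanishes only at the unique root $b=b_{2p}\in(0,1)$ of
\begin{equation}\label{E:b2p}
b^{2p}=p-1-pb^2 .
\end{equation}
The earlier results relevant here fall into three cases.
\begin{enumerate}
\item {\bf Distinct roots.} If $m\geq3$ and $m(1-b^2)/2>1+b^m$, then $\Delta_m>0$ and an $m$-fold branch bifurcates at each of the two roots $\Omega$ \cite{HHMV}.
\item {\bf A double root with one-dimensional kernel.} For two-fold patches at $\Omega=(1-b^2)/4$, the transversality condition of \cite{CR} fails. Hmidi and Mateu \cite{HMD} obtained a transcritical bifurcation for $b\notin\{b_{2p}\}_{p\geq2}$ by computing the Hessian of the reduced equation.
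\item {\bf A double root with two-dimensional kernel.} If $b=b_{2p}$, the frequencies $2$ and $2p$ are singular simultaneously. This case was posed as a problem in \cite{HMD}, and Wang, Xu and Zhou settled its first three instances.
\end{enumerate}

\begin{theoremA}[{\cite[Theorem 1.1]{WXZ}}]
For $p=2,3,4$, non-trivial two-fold uniformly rotating patches bifurcate from $A_{b_{2p}}$ at $\Omega=(1-b_{2p}^2)/4$, and the bifurcation is transcritical.
\end{theoremA}

The proof in \cite{WXZ} computes the Taylor expansion of a Lyapunov--Schmidt reduction up to order $p+1$, so its length grows with $p$. Our purpose is to give a simpler proof. It does not depend on $p$, and it covers case (2) as well.

\begin{theorem}\label{T:main}
Let $0<b<1$; in particular, $b$ may be $b_{2p}$ for any $p\geq2$. For each choice of sign there is a real-analytic curve $\eps\mapsto(\Omega,\phi_1,\phi_2)$, defined for small $|\eps|$, of two-fold doubly-connected uniformly rotating patches with real-analytic boundaries, such that
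\begin{equation}\label{E:main}
\begin{gathered}
\Omega=\frac{1-b^2}{4}\Big(1\mp\frac{\eps}{b}\Big)+O(\eps^2),\\
\phi_1(w)=w+\frac{\eps}{w}+O(\eps^2),\qquad
\phi_2(w)=bw+\frac{\eps}{bw}+O(\eps^2).
\end{gathered}
\end{equation}
Here $\phi_1$ and $\phi_2$ map $\{|w|>1\}$ conformally onto the exteriors of the outer and inner boundary curves, and their leading coefficients are exactly $1$ and $b$. For $\eps\neq0$ neither curve is a circle. Since $\Omega'(0)\neq0$, the bifurcation from $A_b$ is transcritical.
\end{theorem}

\begin{remark}
The normalization of $\phi_1,\phi_2$ is that of \cite{HMD,WXZ}, so $b$ does not move along the curve. The analyticity in $\eps$ and the error terms hold in the space $\X$ of Section \ref{S:Pre}, hence in every H\"older space $C^{k,\alpha}(\T)$. Thus Theorem \ref{T:main} contains Theorem A, together with the cases $p\geq5$ anticipated in \cite{WXZ}. The slope in \eqref{E:main} agrees with the one found there, where the amplitude is $t=\eps/b$.
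\end{remark}

The idea is to change the point of linearization. The kernel vector of frequency $2$ is tangent to a family of pairs of confocal ellipses. These pairs are not rotating patches \cite{HMV15}, but they violate the equation in only one Fourier mode. Moreover, the linearized operator at such a pair has a closed form, and it contains every coefficient that we need. No higher derivative has to be computed.

Several ingredients are borrowed. The use of elliptic coordinates for linearizing at an ellipse goes back to Love \cite{Love}. Polvani and Flierl \cite{PF} used them for confocal ellipses with non-zero inner vorticity, and the description of these flows by Cauchy transforms is taken from \cite{HMV15}. For a single Kirchhoff ellipse, a factorization similar to \eqref{E:lin} appears in \cite{HMK}. Rescaling until the implicit function theorem applies is a standard device \cite{CR}; see \cite{XZ} for a recent use in another vortex patch problem, also with a triangular limit.

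Section \ref{S:Pre} introduces the functional and states the formula for its linearization. Theorem \ref{T:main} is proved in Section \ref{S:Scheme}, and the formula is derived in Section \ref{S:Deriv}. No result of \cite{HHMV,HMD,WXZ} is used in the proof.

\section{Set-up}\label{S:Pre}

Throughout, $b\in(0,1)$ is fixed. We write
\[
b_1=1,\qquad b_2=b,\qquad \kappa=\frac{1-b^2}{2},\qquad \Omega=\frac{\kappa-\mu}{2},
\]
so that $\mu=0$ corresponds to the critical angular velocity.

\subsection{Conformal parametrization and analyticity}

Fix $\varrho>1$ with $b\varrho^2<1$. Let $\X$ be the Banach space of sequences $f=(f_n)_{n\geq1}$, $f_n=(f_{1,n},f_{2,n})^t\in\R^2$, with
\[
\|f\|=\sum_{n\geq1}n\varrho^{2n}|f_n|<\infty .
\]
We call $f_n$ the $n$-th mode of $f$; it has angular frequency $2n$. To $f\in\X$ we attach
\begin{equation}\label{E:phi}
\phi_j(w)=b_jw+\frac1{b_j}\sum_{n\geq1}f_{j,n}w^{1-2n},\qquad j=1,2 .
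\end{equation}
These functions are holomorphic for $|w|>1/\varrho$, and
\begin{equation}\label{E:quot}
\frac{\phi_j(w)-\phi_j(\tau)}{w-\tau}
=b_j-\frac1{b_j}\sum_{n\geq1}f_{j,n}\sum_{l=1}^{2n-1}w^{-l}\tau^{l-2n}.
\end{equation}
For small $f$ this quotient does not vanish when $|w|,|\tau|\geq1$. So $\phi_j$ is the exterior conformal map of a domain $D_j$ bounded by the analytic Jordan curve $\Gamma_j=\phi_j(\T)$, and $\overline{D_2}\subset D_1$. The domain $D=D_1\setminus\overline{D_2}$ is invariant under $z\mapsto-z$ and $z\mapsto\bar z$. Therefore the function \eqref{E:Psi} has expansions
\begin{equation}\label{E:F}
\Psi(\phi_j(e^{i\theta}))=\mathrm{const}+\sum_{n\geq1}F_{j,n}(\mu,f)\cos2n\theta,\qquad j=1,2 .
\end{equation}
Put $F_n=(F_{1,n},F_{2,n})^t$ and $F=(F_n)_{n\geq1}$. The patch $\I_D$ rotates with angular velocity $\Omega$ if and only if $F(\mu,f)=0$.

The function $\Psi$ is $C^1$ on $\CC$, and $\dif\Psi=\re(V\dif z)$ with $V=2\p_z\Psi=C_1-C_2-2\Omega\bar z$. Here, by the Cauchy--Pompeiu formula,
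\begin{equation}\label{E:Cauchy}
C_k(z):=\frac1\pi\int_{D_k}\frac{\dif A(\xi)}{z-\xi}
=-\frac1{2\pi i}\int_{\Gamma_k}\frac{\bar z-\bar\xi}{z-\xi}\,\dif\xi,\qquad z\in\CC .
\end{equation}
Differentiating \eqref{E:F} in $\theta$ gives
\begin{equation}\label{E:G}
\im\big\{V(\phi_j(w))\,w\phi_j'(w)\big\}=\sum_{n\geq1}2nF_{j,n}\sin2n\theta,\qquad w=e^{i\theta}.
\end{equation}
Up to sign, the left-hand side is the functional $G_j$ of \cite{HMD,WXZ}.

\begin{lemma}\label{L:analytic}
$F$ is a real-analytic map from a neighbourhood of $(0,0)$ in $\R\times\X$ to $\X$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of functions $\sum_{k,l\in\mathbb Z}c_{kl}w^k\tau^l$ on $\T^2$ with norm $\sum|c_{kl}|\varrho^{|k|+|l|}$. Complex conjugation and integration in $\tau$ are bounded real-linear operators on $\mathcal A$. Let $P_{jj}$ be the quotient \eqref{E:quot}, and let $P_{jk}=\phi_j(w)-\phi_k(\tau)$ for $j\neq k$. The functions $P_{jk}$, $\phi_j$ and $\phi_j'$ are continuous affine functions of $f\in\X$ with values in $\mathcal A$.

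At $f=0$ we have $P_{jj}=b_j$, $P_{12}=w(1-b\tau\bar w)$ and $P_{21}=-\tau(1-bw\bar\tau)$. All of these are invertible in $\mathcal A$, because $b\varrho^2<1$. By the Neumann series, $P_{jk}^{-1}$ is analytic in $f$ near $0$. Now \eqref{E:Cauchy} reads
\[
C_k(\phi_j(w))=-\frac1{2\pi i}\int_\T\chi_{jk}\,\overline{P_{jk}}\,P_{jk}^{-1}\,\phi_k'(\tau)\,\dif\tau,
\]
where $\chi_{jj}=(\bar w-\bar\tau)/(w-\tau)=-\bar w\bar\tau$ and $\chi_{jk}=1$ for $j\neq k$. Hence the left-hand side of \eqref{E:G} is an analytic function of $(\mu,f)$ with values in $\mathcal A$. The norm of the right-hand side in $\mathcal A$ is $\sum2n\varrho^{2n}|F_{j,n}|$, so $F$ is analytic with values in $\X$.
\end{proof}

All we need to know about the quadratic part $B=\frac12\p_f^2F(0,0)$ follows from rotation invariance.

\begin{lemma}\label{L:sym}
Let $p\geq2$. If $x\in\X$ is supported on the mode $1$ and $y\in\X$ on the mode $p$, then $B_p[x+y,x+y]=B_p[x,x]$.
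\end{lemma}

\begin{proof}
Rotating $D$ through an angle $\vartheta$ replaces $\phi_j(w)$ by $e^{i\vartheta}\phi_j(e^{-i\vartheta}w)$. This multiplies $f_n$ by $e^{2in\vartheta}$ and replaces $\theta$ by $\theta-\vartheta$ in \eqref{E:F}. The angles $\vartheta=\pi/2$ and $\vartheta=\pi/(2p)$ give, for small real $s,t$,
\[
F_p\big(0,-sx+(-1)^pty\big)=(-1)^pF_p(0,sx+ty),\qquad F_p(0,-ty)=-F_p(0,ty).
\]
The coefficient of $st$ in the first identity shows that $B_p[x,y]=0$. The coefficient of $t^2$ in the second shows that $B_p[y,y]=0$.
\end{proof}

\subsection{Linearization on confocal ellipses}

Let $\ee\in\X$ have first mode $(1,1)^t$ and no other mode. For $f=\eps\ee$ we have $\phi_j(w)=b_jw+\eps/(b_jw)$, so $\Gamma_1$ and $\Gamma_2$ are ellipses with common foci $\pm2\sqrt\eps$. Set
\begin{equation}\label{E:const}
\begin{gathered}
q_j=\frac{\eps}{b_j^2},\qquad \gamma_j=\frac{\kappa}{b^2b_j^2},\qquad r_j=\eps(\mu+\gamma_j\eps^2),\\
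v_1=\kappa+\mu+2\gamma_1\eps^2,\qquad v_2=-\kappa+\mu+2\gamma_2\eps^2 .
\end{gathered}
\end{equation}
Both degeneracies of the problem will be resolved by the inequality
\begin{equation}\label{E:gap}
\gamma_2-\gamma_1=\frac{2\kappa^2}{b^4}>0 .
\end{equation}

\begin{proposition}\label{P:ellipse}
The following identities hold for small $\mu$ and $\eps$.
\begin{enumerate}
\item $F_1(\mu,\eps\ee)=(r_1,r_2)^t$, and $F_n(\mu,\eps\ee)=0$ for $n\geq2$.
\item For $h\in\X$ and $n\geq1$,
\begin{equation}\label{E:lin}
\p_fF_n(\mu,\eps\ee)h=N_n(h_n-Qh_{n+1})+Rh_{n+1},
\end{equation}
where $Q=\diag(q_1,q_2)$, $R=\diag(2r_1/b_1^2,\,2r_2/b_2^2)$ and
\begin{equation}\label{E:N}
N_n=\begin{pmatrix}v_1&0\\0&v_2\end{pmatrix}
+\frac1{2n}\begin{pmatrix}-1-q_1^{2n}& b^{2n}+(\eps/b)^{2n}\\[2pt]
-b^{2n}-(\eps/b)^{2n}&1+q_2^{2n}\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{S:Deriv}. Let $\widetilde\X=\{f\in\X:f_1=0\}$, and let $N$ be the operator $(f_n)_{n\geq2}\mapsto(N_nf_n)_{n\geq2}$ on $\widetilde\X$. Its inverse has at most a double pole in $\eps$.

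\begin{lemma}\label{L:inverse}
Let $\beta_0\in\R$ and put $\mu=\eps\beta$. For $(\eps,\beta)$ near $(0,\beta_0)$ with $\eps\neq0$, the operator $N$ is invertible, and $K(\eps,\beta):=\eps^2N^{-1}$ extends analytically to $\eps=0$ in operator norm. Its blocks satisfy $K_n(0,\beta)=0$ unless $b=b_{2n}$, which happens for at most one $n\geq2$.
\end{lemma}

\begin{proof}
The entries of $N_n$ are polynomials in $(\mu,\eps)$, bounded uniformly in $n$ for complex $|\mu|<1$, $|\eps|<b^2$. So $N$ is analytic in operator norm. At $\eps=\mu=0$,
\[
N_n=\begin{pmatrix}d_n&c_n\\-c_n&-d_n\end{pmatrix},\qquad
d_n=\kappa-\frac1{2n},\qquad c_n=\frac{b^{2n}}{2n}.
\]
The determinant is $c_n^2-d_n^2$, and $2n(d_n\pm c_n)=n(1-b^2)-1\pm b^{2n}$. With the plus sign, this expression is positive for $n\geq2$ by Bernoulli's inequality. With the minus sign, it increases strictly with $n$ and vanishes exactly when $b=b_{2n}$. So there is at most one singular block with $n\geq2$. Since $N_n\to\diag(\kappa,-\kappa)$, the other blocks have uniformly bounded inverses. On the corresponding modes $N^{-1}$ is therefore analytic near $\eps=0$, and $K(0,\beta)$ vanishes there.

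Suppose now that $b=b_{2p}$, so that $d_p=c_p>0$. Since $2p\geq4$, formula \eqref{E:N} gives
\begin{align*}
\det N_p&=(c_p+\eps\beta+2\gamma_1\eps^2)(-c_p+\eps\beta+2\gamma_2\eps^2)+c_p^2+O(\eps^4)\\
&=\eps^2\big(\beta^2+2c_p(\gamma_2-\gamma_1)+O(\eps)\big).
\end{align*}
By \eqref{E:gap}, the polynomial $\eps^{-2}\det N_p$ is positive at $\eps=0$. Cramer's rule shows that $\eps^2N_p^{-1}$ is analytic.
\end{proof}

\section{The scheme and the proof of the main result}\label{S:Scheme}

\subsection{Heuristic discussion}

The scaling used below is suggested by a count of orders. If $\mu$ is of order $\eps$, the ellipses leave an error of order $\eps^2$, located in the first mode. We therefore look for a correction of order $\eps^2$. It produces an error of order $\eps^4$ in the other modes, and inverting $N$ costs at most $\eps^{-2}$, which returns a correction of order $\eps^2$. When $b=b_{2p}$ there is no room to spare, and a quadratic term survives in the mode $p$ of the limit equation. By Lemma \ref{L:sym}, that term does not involve the unknown of the mode $p$, so its value is irrelevant.

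\subsection{Proof of Theorem \ref{T:main}}

We use the analytic implicit function theorem in Banach spaces \cite[Chapter 4]{BT}: if $H(\eps,x)$ is real-analytic near $(0,x_0)$, $H(0,x_0)=0$ and $\p_xH(0,x_0)$ is an isomorphism, then there is a real-analytic curve $x(\eps)$ with $x(0)=x_0$ and $H(\eps,x(\eps))=0$ for small $|\eps|$.

\medskip
\noindent{\bf Step 1. Rescaling.}
The unknowns are $(\beta,a,U)\in\R\times\R\times\widetilde\X$. Define $g\in\X$ by $g_1=(a,0)^t$ and $g_n=U_n$ for $n\geq2$. Let $S$ be the bounded shift $(Sh)_n=h_{n+1}$, and set
\begin{equation}\label{E:ansatz}
\mu=\eps\beta,\qquad f=\eps\ee+\eps^2h,\qquad h=(\mathrm{Id}-QS)^{-1}g .
\end{equation}
Since $Q=O(\eps)$, this makes sense on any bounded set of unknowns when $\eps$ is small. By Taylor's formula and \eqref{E:lin},
\begin{equation}\label{E:Taylor}
F_n(\mu,f)=F_n(\mu,\eps\ee)+\eps^2N_ng_n+\eps^4W_n,
\end{equation}
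where
\[
W=\eps^{-2}RSh+\int_0^1(1-s)\,\p_f^2F(\mu,\eps\ee+s\eps^2h)[h,h]\,\dif s .
\]
As $r_j=\eps^2(\beta+\gamma_j\eps)$, the matrix $\eps^{-2}R$ is a polynomial in $(\eps,\beta)$. By Lemma \ref{L:analytic}, $W$ is an $\X$-valued analytic function of $(\eps,\beta,a,U)$, including at $\eps=0$, where
\begin{equation}\label{E:W0}
W_n\big|_{\eps=0}=2\beta\diag(1,b^{-2})\,g_{n+1}+B_n[g,g].
\end{equation}

\medskip
\noindent{\bf Step 2. An equivalent system.}
In this step $O(\eps^2)$ denotes $\eps^2$ times an analytic function of $(\eps,\beta,a,U)$. The first column of $N_1$ is $(-b^2/2+\eps\beta,\,-b^2/2)^t+O(\eps^2)$. Thus \eqref{E:Taylor} and Proposition \ref{P:ellipse}(1) give
\begin{align*}
\eps^{-2}F_{1,1}&=\beta-\tfrac12b^2a+\eps(\gamma_1+\beta a)+O(\eps^2),\\
\eps^{-2}F_{2,1}&=\beta-\tfrac12b^2a+\eps\gamma_2+O(\eps^2).
\end{align*}
For the remaining modes they give $(F_n)_{n\geq2}=\eps^2N(U+K\widetilde W)$, where $\widetilde W=(W_n)_{n\geq2}$. By these formulas and Lemma \ref{L:inverse}, the map
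\[
H(\eps,\beta,a,U):=\Big(\eps^{-2}F_{2,1},\;\;\eps^{-3}(F_{1,1}-F_{2,1}),\;\;U+K\widetilde W\Big)\in\R\times\R\times\widetilde\X
\]
extends analytically to $\eps=0$. For $\eps\neq0$, the equation $H=0$ is equivalent to $F(\mu,f)=0$.

\medskip
\noindent{\bf Step 3. The limit system.}
At $\eps=0$ the first two equations are
\[
\beta-\tfrac12b^2a=0,\qquad \beta a-(\gamma_2-\gamma_1)=0 .
\]
They do not involve $U$. By \eqref{E:gap} their solutions are
\[
\beta_0=\pm\frac{\kappa}{b},\qquad a_0=\frac{2\beta_0}{b^2},
\]
and their Jacobian determinant with respect to $(\beta,a)$ is $\beta_0+\frac12b^2a_0=2\beta_0\neq0$.

If $b\notin\{b_{2p}\}_{p\geq2}$, then $K(0,\beta)=0$ and the third equation is $U=0$. If $b=b_{2p}$, the third equation is
\[
U_n=0\quad(n\neq p),\qquad U_p+K_p(0,\beta)\,W_p\big|_{\eps=0}=0 .
\]
When $U_n=0$ for all $n\neq p$, the sequence $g$ is supported on the modes $1$ and $p$. By \eqref{E:W0} and Lemma \ref{L:sym}, $W_p|_{\eps=0}$ is then independent of $U_p$. So the last equation determines $U_p$, and its derivative with respect to $U_p$ is the identity.

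In either case $H(0,\cdot)$ has a zero $(\beta_0,a_0,U^0)$. Order the unknowns as $(\beta,a)$, $(U_n)_{n\neq p}$, $U_p$ if $b=b_{2p}$, and as $(\beta,a)$, $U$ otherwise. The derivative of $H(0,\cdot)$ at this zero is block lower triangular. Its diagonal consists of an invertible $2\times2$ matrix and identity operators, so it is an isomorphism.

\medskip
\noindent{\bf Step 4. Conclusion.}
The implicit function theorem yields an analytic curve $(\beta,a,U)(\eps)$ of zeros of $H$. Through \eqref{E:ansatz} it gives an analytic curve of zeros of $F$ with
\[
\mu=\pm\frac{\kappa}{b}\,\eps+O(\eps^2),\qquad f=\eps\ee+O(\eps^2)\quad\text{in }\X .
\]
This is \eqref{E:main}. The symmetry, the analyticity of the boundaries and the values of the leading coefficients are built into \eqref{E:phi}. For small $\eps\neq0$ we have $f_{j,1}\neq0$, whereas the exterior conformal map of a disc that fixes infinity is affine. Hence neither $\Gamma_1$ nor $\Gamma_2$ is a circle. Finally $\Omega'(0)=\mp\kappa/(2b)\neq0$, so the non-trivial solutions lie on both sides of $\Omega=(1-b^2)/4$. \qed

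\section{Value and Jacobian of $F$ on confocal ellipses}\label{S:Deriv}

It remains to prove Proposition \ref{P:ellipse}. Let $f=\eps\ee$ and $J(\zeta)=\zeta+\eps/\zeta$, so that $\phi_j(w)=J(b_jw)$. Every $z\notin D_2$ is $J(\zeta)$ for a unique $\zeta=\zeta(z)$ with $|\zeta|\geq b$. For $w=e^{i\theta}$,
\begin{equation}\label{E:ell}
\phi_j(w)=b_j(w+q_j\bar w),\qquad w\phi_j'(w)=b_j(w-q_j\bar w).
\end{equation}

\subsection{The value}

\begin{proof}[Proof of Proposition \ref{P:ellipse}(1)]
By \eqref{E:ell}, on $\Gamma_k$ we have
\[
\bar z=q_kz+\frac{b_k^2(1-q_k^2)}{\zeta(z)}.
\]
The first term is entire. The second is holomorphic outside $D_k$ and vanishes at infinity. Cauchy's formula in \eqref{E:Cauchy} therefore gives $C_k=\bar z-q_kz$ in $D_k$ and $C_k=b_k^2(1-q_k^2)/\zeta$ outside $D_k$. With $\lambda=1-2\Omega$, it follows that
\[
V=\lambda\bar z-\eps z-\frac{b^2-\eps^2/b^2}{\zeta}\qquad\text{on }\overline D .
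\]
Substituting $\zeta=b_jw$ and \eqref{E:ell}, we find
\[
V(\phi_j(w))=b_j\Big(\lambda-\frac{b^2}{b_j^2}+2\gamma_j\eps^2\Big)\bar w+b_jq_j(\lambda-b_j^2)\,w .
\]
Since $\lambda-b^2=\kappa+\mu$ and $\lambda-1=-\kappa+\mu$, the first bracket equals $v_j$, and $\eps(\lambda-b_j^2+v_j)=2r_j$. Hence
\begin{equation}\label{E:V}
V(\phi_j(w))=v_j\,\overline{w\phi_j'(w)}+\frac{2r_j}{b_j}\,w .
\end{equation}
The left-hand side of \eqref{E:G} is thus $2r_j\im(w^2-q_j)=2r_j\sin2\theta$, as claimed.
\end{proof}

\subsection{The first-order derivative}

\begin{proof}[Proof of Proposition \ref{P:ellipse}(2)]
Along $f=\eps\ee+sh$ the point $\phi_j(w)$ moves with velocity $\dot\phi_j=b_j^{-1}\sum_nh_{j,n}w^{1-2n}$. The outward normal of $D_j$ times the arc-length element is $w\phi_j'(w)\,\dif\theta$. So at $s=0$ the curve $\Gamma_j$ sweeps out area at the rate $\sigma_j(\theta)\,\dif\theta$, where by \eqref{E:ell}
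\begin{equation}\label{E:sigma}
\sigma_j=\re\big(\dot\phi_j\,\overline{w\phi_j'}\big)
=-q_jh_{j,1}+\sum_{n\geq1}(h_{j,n}-q_jh_{j,n+1})\cos2n\theta .
\end{equation}
In \eqref{E:F} both the point of evaluation and the domain $D$ depend on $s$. Differentiating at $s=0$ gives
\begin{equation}\label{E:shape}
\frac{\dif}{\dif s}\Big|_{s=0}\Psi(\phi_j)=\re\big(V(\phi_j)\dot\phi_j\big)+T_{j1}\sigma_1-T_{j2}\sigma_2,
\end{equation}
where
\[
T_{jk}\sigma(\theta)=\frac1\pi\int_0^{2\pi}\log\big|\phi_j(e^{i\theta})-\phi_k(e^{i\eta})\big|\,\sigma(\eta)\,\dif\eta .
\]
To justify \eqref{E:shape}, replace $\log|z|$ by $\frac12\log(|z|^2+\delta)$. The corresponding identity holds at every small $s$, by the chain rule and the rule for differentiating an integral over a moving domain. As $\delta\downarrow0$, the function being differentiated and the right-hand side converge uniformly in $s$. Indeed, $|z|^{-1}$ is locally integrable in the plane, and by \eqref{E:quot} the kernel of $T_{jj}$ differs from $\log|e^{i\theta}-e^{i\eta}|$ by a uniformly bounded function.

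By \eqref{E:V}, the first term in \eqref{E:shape} is
\begin{equation}\label{E:local}
\re\big(V(\phi_j)\dot\phi_j\big)=v_j\sigma_j+\frac{2r_j}{b_j^2}\sum_{n\geq0}h_{j,n+1}\cos2n\theta .
\end{equation}
For the other two terms we use the factorization
\[
J(\zeta_1)-J(\zeta_2)=(\zeta_1-\zeta_2)\Big(1-\frac{\eps}{\zeta_1\zeta_2}\Big),\qquad
\zeta_1=b_je^{i\theta},\quad \zeta_2=b_ke^{i\eta}.
\]
Expanding the logarithm of each factor, we see that the kernel of $T_{jk}$ is
\[
\log\max(b_j,b_k)-\sum_{l\geq1}\frac1l\Big[b^{\,l|j-k|}\cos l(\theta-\eta)+\Big(\frac{\eps}{b_jb_k}\Big)^{l}\cos l(\theta+\eta)\Big],
\]
with convergence in $L^2(\dif\eta)$. Hence $T_{jk}$ maps constants to constants and multiplies $\cos2n\theta$ by
\begin{equation}\label{E:T}
-\frac1{2n}\Big[b^{2n|j-k|}+\Big(\frac{\eps}{b_jb_k}\Big)^{2n}\Big].
\end{equation}
Insert \eqref{E:sigma}, \eqref{E:local} and \eqref{E:T} into \eqref{E:shape}. The coefficient of $\cos2n\theta$ is the $j$-th component of $N_n(h_n-Qh_{n+1})+Rh_{n+1}$, which proves \eqref{E:lin}.
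\end{proof}

\end{document}
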